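\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,enumerate,theorem}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\ILa}{{\mathcal{T}}_\Lambda}
\newcommand{\JLa}{{\mathcal{J}}_\Lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\proof}{{\noindent\bf Proof: }}
\newcommand{\qed}{\unskip\nobreak\hfill$\blacksquare$\par\medbreak}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\title{Exact convergence rates for Wilkinson's shift}
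\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $QR$ iteration with Wilkinson's shift drives the lowest off-diagonal
entry $b_k$ of an $n\times n$ Jacobi matrix to zero.
Leite, Saldanha and Tomei proved that the rate is cubic unless three
consecutive eigenvalues form an arithmetic progression, and conjectured
that in the remaining case it is strictly quadratic on a set of
Hausdorff codimension one.
We determine the rate for every Jacobi matrix.
If the iteration does not terminate then either $b_{k+1}\sim K b_k^2$ or
$b_{k+1}\sim K b_k^3|\log b_k|^\alpha$ for some real $\alpha$.
The first alternative occurs only when $n$ is odd and the whole spectrum
is symmetric, and then on a set of codimension exactly $(n-1)/2$.
Thus the conjecture is false for every $n\ge4$.
In the presence of such a progression the cubic estimate does fail in
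codimension one, but, off the quadratic set, only by a power of a logarithm.
For every spectrum, convergence is cubic on an open dense set of full measure.
\end{abstract}

\medbreak

{\noindent\bf MSC-class:} 65F15, 37N30, 28A78.

\section{Introduction}

This paper is about the speed of the $QR$ algorithm for real symmetric
tridiagonal matrices when it is run, in exact arithmetic,
with Wilkinson's shift. We find the asymptotic rate of every orbit and
measure the sets of initial conditions on which it is slower than cubic.

Fix $n\ge3$ and $\Lambda=\diag(\lambda_1<\cdots<\lambda_n)$.
Let $\ILa$ be the $(n-1)$-dimensional manifold of real symmetric tridiagonal
matrices with the spectrum of $\Lambda$, and let $\JLa\subset\ILa$ be the
open set of \textit{Jacobi matrices}, those with positive subdiagonal.
Signs of subdiagonal entries do not affect the algorithm,
so results about $\JLa$ apply to all unreduced matrices.
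Write $b(T)=(T)_{n,n-1}$ and let $\hat T$ be the bottom $2\times2$ block of $T$.

If $s$ is not an eigenvalue, factor $T-sI=QR$, with $Q$ orthogonal and $R$
upper triangular with positive diagonal. The \textit{step}
$F_s(T)=Q^\ast TQ$ maps $\JLa$ to itself.
\textit{Wilkinson's shift} $\omega(T)$ is the eigenvalue of $\hat T$ nearest
to $(T)_{n,n}$, ties being broken by any fixed rule.
Set $F_\omega(T)=F_{\omega(T)}(T)$ and, given $T_0\in\JLa$,
\[ T_k=F_\omega^k(T_0),\qquad s_k=\omega(T_k),\qquad b_k=b(T_k). \]
When some $s_k$ is an eigenvalue, the next step annihilates $b$ and the orbit
\textit{terminates}; otherwise the orbit is \textit{infinite}.
Along infinite orbits $b_k\to0$ (\cite{Wilkinson}, \cite{HP}).
Convergence is \textit{cubic} if the orbit terminates or $b_{k+1}=O(b_k^3)$,
and \textit{strictly quadratic} if $b_{k+1}\asymp b_k^2$.
Here $\asymp$ means that the quotient is bounded above and below by positive
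constants, while $\sim$ will mean that it tends to $1$.

For a long time convergence was expected to be always cubic
(see \cite{Parlett} and the account in \cite{LST2}).
Leite, Saldanha and Tomei \cite{LST2} showed otherwise: for
$\Lambda=\diag(-1,0,1)$ they found a Cantor family of arcs,
of Hausdorff dimension $1$, on which it is strictly quadratic.
In \cite{LST} they proved that convergence is cubic unless $\Lambda$ is
\textit{strong a.p.}, that is, unless three consecutive eigenvalues are in
arithmetic progression. They conjectured (\cite{LST}, Sections 1 and 7) that
every strong a.p.\ spectrum admits a set of Hausdorff codimension $1$
of initial conditions with strictly quadratic convergence.
In another direction, Jiang \cite{Jiang} studied the convergence of the
diagonal entries, and Aishima, Matsuo and Sugihara
(\cite{AMS}, \cite{Aishima}) sorted the limits of the bottom $3\times3$ block
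into three patterns, proving strictly cubic convergence for one of them.

Our results make no assumption on the spectrum.
To state them we look at the whole limit matrix.
Given $\lambda_i$, let $\mu_1<\mu_2<\cdots$ be the distinct positive values of
$|\lambda_j-\lambda_i|$. The eigenvalues at distance $\mu_a$ form the
$a$-th \textit{shell} around $\lambda_i$, which is either a
\textit{singleton} or a \textit{pair}.
An infinite orbit converges to a block diagonal matrix $T_\infty$,
with some $\lambda_i$ in the bottom corner and, above it, one block for each
shell (Proposition \ref{prop:limit}).
Reading the diagonal of $T_\infty$ upwards, one meets an odd number $2d+1$
of consecutive entries equal to $\lambda_i$.
We call $d$ the \textit{depth} of $T_0$.
Thus $d=0$ means that $(T_k)_{n-1,n-1}$ and $(T_k)_{n,n}$ have different
limits, and $2d+1=n$ means that all diagonal entries have the same limit.

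\begin{theo}
\label{theo:rates}
Let $T_0\in\JLa$ have an infinite orbit, with $(T_k)_{n,n}\to\lambda_i$
and depth $d$.
\begin{enumerate}[(a)]
\item If $2d+1=n$ then $b_{k+1}\sim b_k^2/(\sqrt3\,\mu_1)$.
\item If $2d+1<n$ then there exist $K>0$ and $\alpha\in\RR$ such that
\[ b_{k+1}\sim K\,b_k^3\,|\log b_k|^\alpha. \]
For $d=0$ we have $\alpha<0$ if the first shell is a singleton and $\alpha=0$
if it is a pair. For $d\ge1$ we have $\alpha=2\log_3(\mu_{d+1}/\mu_1)>0$.
\end{enumerate}
\end{theo}

In particular the order $\lim\,\log b_{k+1}/\log b_k$ always exists and equals
$2$ or $3$. The cubic estimate in depth zero is not new: it follows from
Theorem 2 of \cite{LST} once the orbit is known to converge, and the case
$\alpha=0$ is the strictly cubic pattern mentioned above.

Let $\cX^i_d\subset\JLa$ be the set of matrices with infinite orbit,
$(T_k)_{n,n}\to\lambda_i$ and depth $d$.
Each unit of depth costs exactly one dimension.

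\begin{theo}
\label{theo:size}
Let $d\ge1$. The set $\cX^i_d$ is nonempty if and only if $d<i\le n-d$ and
\[ \lambda_{i-a}+\lambda_{i+a}=2\lambda_i,\qquad a=1,\ldots,d. \]
In this case its Hausdorff dimension is $n-1-d$. More precisely:
\begin{enumerate}[(a)]
\item if $2d+1<n$ then $\cX^i_d$ contains a real analytic submanifold of
dimension $n-1-d$ and is covered by countably many Lipschitz images of subsets
of $\RR^{n-1-d}$;
\item if $2d+1=n$ then $\cX^i_d$ has positive and $\sigma$-finite Hausdorff
measure for the gauge $h(\rho)=\rho^d/\log(1/\rho)$.
\end{enumerate}
\end{theo}

These statements concern the whole of $\JLa$, and not just a neighborhood of
the limit points. Together, the two theorems settle the conjecture.
Let $\cN_\Lambda\subset\JLa$ be the set on which convergence is not cubic and
$\cX_\Lambda\subset\cN_\Lambda$ the set on which it is strictly quadratic.

\begin{theo}
\label{theo:conj}
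Let $\Lambda$ have simple spectrum.
\begin{enumerate}[(a)]
\item The set $\cN_\Lambda$ is nonempty if and only if $\Lambda$ is
strong a.p., and then both $\cN_\Lambda$ and its closure in $\JLa$ have
Hausdorff codimension $1$. Hence, for every $\Lambda$, convergence is cubic on
an open dense subset of $\JLa$ of full measure.
\item The set $\cX_\Lambda$ is nonempty if and only if $n$ is odd and the
spectrum is symmetric about its middle eigenvalue, and then its Hausdorff
codimension is $(n-1)/2$.
\end{enumerate}
\end{theo}

So the conjecture holds for $n=3$ and fails for every strong a.p.\ spectrum
with $n\ge4$. The reason is a mismatch of time scales.
Quadratic convergence requires the two diagonal entries of $\hat T_k$ to agree
up to $O(b_k)$, a doubly exponentially small quantity.
Any lack of symmetry in the outer shells separates these entries by an amount
which decays only geometrically, and which therefore wins in the end.
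The results are asymptotic: the examples in Section 8 of \cite{LST} show that
the time needed to reach the final regime is not uniformly bounded.

\smallskip

We work with norming constants, which linearize the Toda lattice and the
steps $F_s$ (\cite{Moser}, \cite{DNT}).
After rescaling, they converge along each orbit to \textit{asymptotic weights},
much like scattering data, and these weights determine the rate.
Conversely, we recover an orbit from its asymptotic weights by a
Lyapunov--Perron argument in which the unknown is the sequence of shifts.
The coding of quadratic orbits by sign sequences is taken from \cite{LST2}.

Section 2 gathers the formulas for norming constants and shows that preimages
under $F_\omega$ do not increase dimension.
Asymptotic weights are defined in Section 3 for general shift strategies,
and Theorem \ref{theo:rates} is proved in Section 4.
The inverse problem is solved in Section 5, and Section 6 contains the proofs
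of Theorems \ref{theo:size} and \ref{theo:conj}.
Section 7 gives two explicit spectra and discusses reduced matrices.

\section{Norming constants and shifted steps}

For $T\in\JLa$, let $w_j(T)$ be the square of the last coordinate of a unit
eigenvector for $\lambda_j$. We call the numbers $w_j$ the \textit{weights}
of $T$. For $S\subset\{1,\ldots,n\}$ and $0\le m\le n$, set
\[ W_S=\prod_{j\in S}w_j\prod_{j<l,\ j,l\in S}(\lambda_j-\lambda_l)^2,
\qquad \Delta_m=\sum_{|S|=m}W_S . \]
Let $T^{[m]}$ be the bottom $m\times m$ block of $T$.
Its characteristic polynomial is the $m$-th monic orthogonal polynomial of the
measure $\sum w_j\delta_{\lambda_j}$. The next statement is classical:
see \cite{Moser} or \cite{Parlett} for the first part and
\cite{Szego}, Section 2.2, for Heine's formula (\ref{eq:heine}).

\begin{fact}
\label{fact:weights}
The map $T\mapsto(w_1,\ldots,w_n)$ is a real analytic diffeomorphism from
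$\JLa$ onto the open simplex $\{w_j>0,\ \sum w_j=1\}$. Moreover,
\begin{align}
\det(zI-T^{[m]})&=\frac1{\Delta_m}\sum_{|S|=m}W_S\prod_{j\in S}(z-\lambda_j),
&& 1\le m\le n, \label{eq:heine}\\
((T)_{n-m+1,n-m})^2&=\frac{\Delta_{m+1}\Delta_{m-1}}{\Delta_m^2},
&& 1\le m<n. \label{eq:hankel}
\end{align}
\end{fact}

Both formulas are unchanged if all weights are multiplied by a constant.
Given an index $i$, we may therefore use $v_j=w_j/w_i$ instead of $w_j$.
The numbers $u_j=\log v_j$, $j\ne i$, identify $\JLa$ with $\RR^{n-1}$.
This identification is locally bi-Lipschitz, so the assertions of
Theorem \ref{theo:size} may be checked in the coordinates $u$.
Vectors and sequences carry the supremum norm $|\cdot|$.

If $T-sI=QR$ then $(T-sI)^{-1}=Q(R^\ast)^{-1}$, so that $Qe_n$ is a multiple of
$(T-sI)^{-1}e_n$. Taking inner products with the eigenvectors of $T$ gives the
familiar rule
\begin{equation}
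\label{eq:step}
v_j(F_s(T))=\frac{(\lambda_i-s)^2}{(\lambda_j-s)^2}\,v_j(T).
\end{equation}

\begin{lemma}
\label{lemma:lip}
The two eigenvalues $\omega_-<\omega_+$ of $\hat T$ are globally Lipschitz
functions of $u\in\RR^{n-1}$.
\end{lemma}

\proof
By (\ref{eq:heine}), $(T)_{n,n}$ and $\trace\hat T$ are averages of fixed
numbers, with coefficients proportional to exponentials of linear functions
of $u$. Such averages have bounded gradient.
The same is true of $\log b=\frac12\log\Delta_2-\log\Delta_1$, and $b$ is
bounded. Thus the entries of $\hat T$ are Lipschitz, and so are its
eigenvalues.
\qed

We regard $F_\omega$ as defined on those $T\in\JLa$ for which $\omega(T)$ is not
an eigenvalue. The following lemma will turn local upper bounds on dimension
into global ones.

\begin{lemma}
\label{lemma:preimage}
There are countably many compact sets $\cK_\nu\subset\JLa$ and Lipschitz maps
$\psi_\nu:\cK_\nu\to\JLa$ such that, for every $\cY\subset\JLa$,
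\[ F_\omega^{-1}(\cY)\subset\bigcup_\nu\psi_\nu(\cY\cap\cK_\nu). \]
\end{lemma}

\proof
Let $T'=F_\omega(T)$ and $s=\omega(T)$.
By (\ref{eq:step}), the weights of $T$ are proportional to
$(\lambda_j-s)^2w_j(T')$. Since $s$ is an eigenvalue of $\hat T$,
formula (\ref{eq:heine}) with $m=2$ gives $\chi(T',s)=0$, where
\[ \chi(T',s)=\sum_{j<l}w_j(T')\,w_l(T')\,(\lambda_j-\lambda_l)^2
(\lambda_j-s)^3(\lambda_l-s)^3 . \]
For each $T'$ this is a polynomial in $s$ of degree exactly $6$.
Hence $(T',s)$ belongs to one of the six sets
\[ \{\partial_s^m\chi=0,\ \partial_s^{m+1}\chi\ne0,\
s\notin\{\lambda_1,\ldots,\lambda_n\}\},\qquad 0\le m\le5 . \]
By the implicit function theorem, each of these sets is covered by countably
many graphs of smooth functions $s_\nu$ which are defined near closed balls
$\cK_\nu$ and avoid the spectrum. Let $\psi_\nu(T')$ be the matrix with weights
proportional to $(\lambda_j-s_\nu(T'))^2w_j(T')$.
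\qed

\section{Asymptotic weights}

In this section only, the shift is given by any function $\sigma$ satisfying
\[ |\sigma(T)-(T)_{n,n}|\le C_\sigma\,b(T). \]
Wilkinson's shift qualifies, because
$|\omega_+-(T)_{n,n}|\,|\omega_--(T)_{n,n}|=b(T)^2$.
The first lemma is the quadratic estimate of \cite{LST}, which takes a few
lines in our coordinates.

\begin{lemma}
\label{lemma:trap}
There exist $\epsilon,C>0$ with the following property.
If $b(T)<\epsilon$ and $w_i$ is the largest weight of $T$ then
$|\sigma(T)-\lambda_i|\le C\,b(T)$. If moreover $\sigma(T)\ne\lambda_i$ then
$w_i$ is the largest weight of $T'=F_{\sigma(T)}(T)$ and
$b(T')\le C\,b(T)^2\le b(T)/2$.
\end{lemma}

\proof
Whenever $w_i$ is the largest weight, (\ref{eq:hankel}) gives
$b^2\asymp\sum_{j\ne i}v_j$.
Thus $(T)_{n,n}-\lambda_i=\sum w_j(\lambda_j-\lambda_i)=O(b^2)$ and
$\sigma(T)-\lambda_i=O(b)$.
By (\ref{eq:step}), $v_j(T')=O(b^4)$ for $j\ne i$, and the claims follow.
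\qed

Consider an infinite orbit $(T_k)$, with shifts $s_k$, for which $b_k\to0$.
By the lemma, one index $i$ carries the largest weight for all large $k$.
Translating and rescaling, we assume from now on that
\[ \lambda_i=0,\qquad \mu_1=1. \]
In particular $|\lambda_j|\ge1$ for $j\ne i$.
The lemma also provides $c>0$ such that, for large $k$,
\begin{equation}
\label{eq:tau}
b_k\le\exp(-c\,2^k),\qquad \tau_k:=\sum_{l\ge k}|s_l|=O(b_k).
\end{equation}
The products
\[ G_k(z)=\prod_{l\ge k}\left(1-\frac{s_l}{z}\right)^2 \]
therefore converge at each $z=\lambda_j$, $j\ne i$. Their values are positive
and tend to $1$ as $k\to\infty$. Define $\beta_0>0$ and the
\textit{asymptotic weights} $\kappa_j>0$, $j\ne i$, by
\[ \beta_0^2\kappa_j=\frac{v_j(T_0)}{G_0(\lambda_j)},\qquad
\sum_{|\lambda_j|=1}\kappa_j=1, \]
and let $\beta_{k+1}=|s_k|\beta_k$. Induction on (\ref{eq:step}) yields
\begin{equation}
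\label{eq:v}
v_j(T_k)=\beta_k^2\,\kappa_j\,\lambda_j^{-2k}\,G_k(\lambda_j),\qquad j\ne i.
\end{equation}
All $v_j(T_k)$, $j\ne i$, tend to zero, so (\ref{eq:hankel}) gives
$b_k^2\sim\sum_{j\ne i}\lambda_j^2v_j(T_k)$, that is,
\begin{equation}
\label{eq:bbeta}
b_k\sim\beta_k .
\end{equation}

Write $\kappa_a^\pm$ for the asymptotic weight of the eigenvalue $\pm\mu_a$,
with $\kappa_a^\pm=0$ if there is no such eigenvalue.
The $a$-th shell is \textit{balanced} if $\kappa_a^+=\kappa_a^-$.
A balanced shell is necessarily a pair.

\begin{prop}
\label{prop:limit}
The sequence $(T_k)$ converges to a block diagonal matrix $T_\infty$.
From the bottom up, its unreduced blocks have as spectra $\{\lambda_i\}$,
the first shell, the second shell, and so on.
If the first $d$ shells are balanced, and the next one is not or does not
exist, then the diagonal of $T_\infty$ ends with exactly $2d+1$ consecutive
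entries equal to $\lambda_i$.
\end{prop}

\proof
By (\ref{eq:v}), the quotient $w_j(T_k)/w_l(T_k)$ tends to $0$ if
$|\lambda_j|>|\lambda_l|$ and to $\kappa_j/\kappa_l$ if $\lambda_j=-\lambda_l\neq 0$.
Also, $\Delta_m$ is comparable to the product of the $m$ largest weights.
By (\ref{eq:hankel}), $((T_k)_{n-m+1,n-m})^2$ is then comparable to the quotient
of the $(m+1)$-th largest weight by the $m$-th.
It stays away from zero if these two belong to the same shell,
and tends to zero otherwise.

In (\ref{eq:heine}), only those sets $S$ which consist of $m$ eigenvalues
nearest to $0$ survive in the limit. There is either one such set, or there are
two and the quotient of their coefficients $W_S$ converges.
Hence the characteristic polynomial of each $T_k^{[m]}$ converges.
It follows that the diagonal of $T_k$ converges and that every limit point has
the stated blocks. A block of order at most $2$ with nonnegative subdiagonal
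is determined by its spectrum and its diagonal, so $(T_k)$ converges.

Suppose that the first $a-1$ shells are pairs and that the $a$-th exists.
Then $\trace T_\infty^{[2a-1]}=0$. For $m=2a$, the surviving sets consist of
$0,\pm\mu_1,\ldots,\pm\mu_{a-1}$ and one element of the $a$-th shell.
If there are two of them, their Vandermonde factors are equal by symmetry.
In either case, taking traces gives
\[ (T_\infty)_{n-2a+1,n-2a+1}=
\mu_a\,\frac{\kappa_a^+-\kappa_a^-}{\kappa_a^++\kappa_a^-}. \]
This is the lowest diagonal entry of the block of the $a$-th shell.
It vanishes exactly when the shell is balanced, and then so does the other
diagonal entry, since the block has trace zero.
\qed

Thus the depth is the number of initial balanced shells.

We note a consequence for the simple shift strategies of \cite{LST}.
Theorem 2 of that paper gives $|b(F_\sigma(T))|\le C|b(T)|^3$ on every compact
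subset of $\ILa$ on which $|b|$ is small enough and near which $\sigma$ is smooth.
So, for any spectrum, an orbit as above converges cubically as soon as $\sigma$
is smooth near the single matrix $T_\infty$.
If $\Lambda$ is not strong a.p.\ then the first shell is a singleton,
the last two subdiagonal entries of $T_\infty$ vanish, and one recovers
the cubic estimate in Theorem 4 of \cite{LST}.

\section{Convergence rates for arbitrary spectra}

We return to Wilkinson's shift. The only global information we need is the
following theorem of Wilkinson (\cite{Wilkinson}; see also \cite{HP} and
\cite{Parlett}, Chapter 8).

\begin{fact}
\label{fact:wilkinson}
Along every infinite orbit of $F_\omega$ in $\JLa$ we have $b_k\to0$.
\end{fact}

Section 3 therefore applies to all infinite orbits, and we keep its notation.
In the sums below, indices differ from $i$.
Set $y_j=\kappa_j\lambda_j^{-2k}G_k(\lambda_j)$.
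By (\ref{eq:heine}) and (\ref{eq:v}), the eigenvalues of $\hat T_k$ are the
roots of
\begin{equation}
\label{eq:q}
q_k(z)=\sum_j y_j\lambda_j^2\,z(z-\lambda_j)
+\beta_k^2\sum_{j<l}y_jy_l(\lambda_j-\lambda_l)^2(z-\lambda_j)(z-\lambda_l).
\end{equation}
The behavior of these roots is governed by three sequences:
\begin{gather*}
A_k=\sum_j\kappa_j\lambda_j^{2-2k},\qquad
B_k=\sum_j\kappa_j\lambda_j^{3-2k}
=\sum_a(\kappa_a^+-\kappa_a^-)\mu_a^{3-2k},\\
D_k=A_k^2-B_kB_{k+1}
=-\sum_{j<l}\kappa_j\kappa_l\,\lambda_j\lambda_l(\lambda_j-\lambda_l)^2
(\lambda_j\lambda_l)^{-2k}.
\end{gather*}
For later use, the next lemma allows complex data which need not come from
an orbit.

\begin{lemma}
\label{lemma:q}
Let $\kappa_j$, $\beta_k$ and $s_l$, $l\ge k\ge0$, be complex numbers with
$|\kappa_j|\le M$, $|\beta_k|\le1$ and $\tau_k\le1/2$.
Define $q_k$ by (\ref{eq:q}). Then, with constants depending only on $M$ and
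$\Lambda$, the coefficients of $q_k$ satisfy
\begin{multline}
\label{eq:coef}
q_k(z)=\bigl(A_k+O(\tau_k+|\beta_k|^2)\bigr)z^2
-\bigl(B_k+O(\tau_k+|\beta_k|^2)\bigr)z\\
-\beta_k^2\bigl(D_k+O(\tau_k)\bigr),
\end{multline}
and
\begin{equation}
\label{eq:master}
q_k(s_k)=3A_ks_k^2-B_ks_k-\beta_k^2D_k
+O\bigl(|s_k|^3+|s_k|\tau_{k+1}+|\beta_k|^2\tau_k\bigr).
\end{equation}
\end{lemma}

\proof
Since $|\lambda_j|\ge1$, the numbers $y_j$ are bounded and
$G_k(\lambda_j)=1+O(\tau_k)$. This gives (\ref{eq:coef}).
More precisely, $G_k(\lambda_j)=1-2s_k/\lambda_j+O(|s_k|^2+\tau_{k+1})$, whence
\[ \sum_jy_j\lambda_j^3=B_k-2A_ks_k+O(|s_k|^2+\tau_{k+1}),\qquad
\sum_jy_j\lambda_j^2=A_k+O(\tau_k). \]
At $z=s_k$ the second sum in (\ref{eq:q}) equals $-D_k+O(\tau_k)$.
Substitute and use $\tau_k=|s_k|+\tau_{k+1}$.
\qed

{\noindent\bf Proof of Theorem \ref{theo:rates}:}
We have $q_k(s_k)=0$ for all $k$. With $\delta=\kappa_1^+-\kappa_1^-$,
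\[ A_k\to1,\qquad B_k\to\delta,\qquad D_k\to1-\delta^2 . \]
By (\ref{eq:tau}) and (\ref{eq:bbeta}), $\tau_k=O(\beta_k)$ and $\beta_k$
decays faster than every geometric sequence.

If $2d+1=n$ then all shells are balanced, so $B_k=0$ and $D_k=A_k^2$.
Also $s_k=O(\beta_k)$ and $\tau_{k+1}=O(\beta_{k+1})=O(\beta_k^2)$.
Equation (\ref{eq:master}) becomes $3A_ks_k^2=A_k^2\beta_k^2+O(\beta_k^3)$, so
\begin{equation}
\label{eq:squad}
3s_k^2\sim\beta_k^2 .
\end{equation}
Thus $\beta_{k+1}\sim\beta_k^2/\sqrt3$. Undoing the normalization $\mu_1=1$
proves (a).

If $2d+1<n$ then the shell of index $d+1$ is the first unbalanced one and
$B_k\sim(\kappa_{d+1}^+-\kappa_{d+1}^-)\mu_{d+1}^{3-2k}$.
From (\ref{eq:coef}),
\begin{equation}
\label{eq:lin}
s_k\bigl(B_k+O(\beta_k)\bigr)=-\beta_k^2\bigl(D_k+O(\tau_k)\bigr).
\end{equation}
We claim that $D_k$ is not identically zero. Otherwise $|\delta|=1$, and
(\ref{eq:lin}) gives $|s_l|\le C\beta_l^2\tau_l$ for large $l$.
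Summing over $l\ge k$ we obtain
$\tau_k\le C\tau_k\sum_{l\ge k}\beta_l^2$, so that $\tau_k=0$ for large $k$.
Then $s_k=\lambda_i$, which is impossible on an infinite orbit.

Being a nonzero linear combination of finitely many geometric sequences with
positive ratios, $D_k$ is asymptotic to one of its terms, once equal ratios
are grouped. Both errors in (\ref{eq:lin}) are therefore negligible:
\begin{equation}
\label{eq:scub}
s_k\sim-\beta_k^2\,\frac{D_k}{B_k},\qquad
\frac{b_{k+1}}{b_k^3}\sim\frac{|s_k|}{\beta_k^2}\sim K'\theta^k
\end{equation}
for some $K',\theta>0$.
If the first shell is a singleton then $|\delta|=1$ and $D_k\to0$, so $\theta<1$.
If it is an unbalanced pair then $0<|\delta|<1$, so $\theta=1$.
If $d\ge1$ then $D_k\to1$, so $\theta=\mu_{d+1}^2$.

Finally, $\ell_k=-\log b_k$ satisfies $\ell_{k+1}=3\ell_k+O(k)$, and thus
$\ell_k=3^kL+O(k)$ for some $L$. By (\ref{eq:tau}), $L>0$.
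Hence $\theta^k\sim(\ell_k/L)^\alpha$ with $\alpha=\log_3\theta$,
which proves (b).
\qed

\section{Orbits with prescribed weights}

Fix $i$ and $d\ge1$, normalize as before, and assume that the first $d$ shells
are pairs. We refer to $2d+1=n$ as the \textit{symmetric case} and to $2d+1<n$
as the \textit{asymmetric case}.
Our aim is to parametrize the tails of the orbits in $\cX^i_d$.
Because $\omega$ is discontinuous arbitrarily close to such orbits, we do not
perturb the initial condition. Instead we prescribe the asymptotic weights and
solve for the shifts.

The conditions
\[ \kappa_1^+=\kappa_1^-=1/2,\qquad \kappa_a^+=\kappa_a^-\quad(2\le a\le d) \]
confine the vector $\log\kappa=(\log\kappa_j)$ to an affine space $\cA$ of
dimension $n-2-d$. Let $\cW=\cA$ in the symmetric case. In the asymmetric case,
let $\cW\subset\cA$ be the nonempty open subset on which
$\kappa_{d+1}^+\ne\kappa_{d+1}^-$.

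Fix $\log\kappa^0\in\cW$. Choose $r\in(0,1/2)$ and let $V$ be the ball of radius
$2r$ about $\log\kappa^0$ in the complexification of $\cA$.
In the asymmetric case we take $r$ so small that the real part of
$\kappa_{d+1}^+-\kappa_{d+1}^-$ is bounded away from zero on $V$.
Our parameters are $p=(\log\beta,\log\kappa)$. For an integer $N$, they range
over one of the domains
\begin{align*}
\Omega_N&=\{p\in\RR\times\cA\;|\;\log\beta<-N^2,\
|\log\kappa-\log\kappa^0|<r\},\\
\tilde\Omega_N&=\{p\in{\mathbb{C}}\times V\;|\;
\operatorname{Re}\log\beta<1-N^2\}.
\end{align*}
The set $\Omega_N$ is convex, of dimension $n-1-d$, and $\tilde\Omega_N$ contains
the complex ball of radius $r$ about each of its points.

In the symmetric case, every sequence of signs $\vs=(\vs_k)_{k\ge N}$ is called
\textit{admissible}. In the asymmetric case, only the constant sequence
$\vs_k=-\sign(\kappa_{d+1}^+-\kappa_{d+1}^-)$, evaluated at $\kappa^0$,
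is admissible.

\begin{prop}
\label{prop:sheets}
There exists $C>0$ such that, for all large $N$ and all admissible $\vs$,
there is a real analytic embedding $\Gamma_\vs:\Omega_N\to\JLa$ with the
following properties.
\begin{enumerate}[(a)]
\item In the coordinates $u$,
\[ C^{-1}|p-p'|\le|\Gamma_\vs(p)-\Gamma_\vs(p')|\le C|p-p'|. \]
\item The matrix $\Gamma_\vs(p)$ belongs to $\cX^i_d$, and the successive shifts
of its orbit have signs $\vs_N,\vs_{N+1},\ldots$
\item If $T_0\in\cX^i_d$ has asymptotic weights with
$|\log\kappa-\log\kappa^0|<r$ then, for all large $N$, the matrix $T_N$ lies in
$\Gamma_\vs(\Omega_N)$ for some admissible $\vs$.
\end{enumerate}
\end{prop}

\proof
Throughout, $o(1)$ denotes a quantity which tends to zero as $N\to\infty$,
uniformly in $k\ge N$ and in all the other variables.
On $V$ we have $A_k=1+o(1)$ and $D_k=1+o(1)$.
In the symmetric case $B_k=0$. In the asymmetric case
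$B_k=(\kappa_{d+1}^+-\kappa_{d+1}^-)\mu_{d+1}^{3-2k}(1+o(1))$.

\smallskip
\textit{The equation.}
Let $p\in\tilde\Omega_N$ and let $t=(t_k)_{k\ge N}$ be a complex sequence with
$|t-\mathbf1|<1/2$, where $\mathbf1=(1,1,\ldots)$.
Guided by (\ref{eq:squad}) and (\ref{eq:scub}), define recursively
$\beta_N=\beta$ and
\begin{equation}
\label{eq:ansatz}
s_k=\begin{cases}
\vs_k\beta_k\sqrt{t_k/3}&\text{(symmetric case)},\\
-t_k\beta_k^2/B_k&\text{(asymmetric case)},
\end{cases}
\qquad \beta_{k+1}=\vs_ks_k\beta_k,
\end{equation}
with the principal square root. None of these numbers is zero.
For large $N$ we have
\[ |\beta_k|\le e^{1-k^2},\qquad |s_k|\le|\beta_k|\qquad(k\ge N). \]
Indeed, the first inequality implies the second. In the asymmetric case it
even gives $s_k/\beta_k=O(\mu_{d+1}^{2k}e^{-k^2})=o(1)$.
The second in turn gives
$|\beta_{k+1}|\le|\beta_k|^2\le e^{1-(k+1)^2}$ for $k\ge3$.
Consequently $\tau_k\le2|\beta_k|$ and $\tau_{k+1}\le2|\beta_k|^2$.

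Define $G_k$ and $q_k$ from these data. By (\ref{eq:master}),
\begin{equation}
\label{eq:qt}
\frac{q_k(s_k)}{\beta_k^2}=\begin{cases}
A_kt_k-A_k^2+O(|\beta_k|)&\text{(symmetric case)},\\
t_k-D_k+o(1)&\text{(asymmetric case)}.
\end{cases}
\end{equation}
In both cases this is $t_k-1+o(1)$. We wish to solve $q_k(s_k)=0$ for all
$k\ge N$, that is, to find a fixed point of
\[ \Psi_\vs(t)_k=t_k-q_k(s_k)/\beta_k^2 . \]

\smallskip
\textit{The solution.}
By (\ref{eq:qt}), $|\Psi_\vs(t)-\mathbf1|\le1/8$ for large $N$.
The products $G_k(\lambda_j)$ converge uniformly, so each coordinate of
$\Psi_\vs$ is holomorphic in $(p,t)$.
Cauchy's estimate on complex discs of radius $1/4$ shows that $\Psi_\vs$ has
Lipschitz constant at most $1/2$ on the closed ball $|t-\mathbf1|\le1/4$,
which it maps into itself. It has a unique fixed point $t(p)$ in this ball.
As the uniform limit of the iterates $\Psi_\vs^m(\mathbf1)$, the fixed point is
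holomorphic in $p\in\tilde\Omega_N$ and real for real $p$.

\smallskip
\textit{The orbit.}
Let $p\in\Omega_N$ and $t=t(p)$. Then $\beta_k>0$, $\sign s_k=\vs_k$ and
$\beta_{k+1}=|s_k|\beta_k$. Define $T_k\in\JLa$, $k\ge N$, by (\ref{eq:v}), and set
$\Gamma_\vs(p)=T_N$. Since $0<|s_k|<1$, the number $s_k$ is not an eigenvalue,
and $T_{k+1}=F_{s_k}(T_k)$ by (\ref{eq:step}).

By construction $s_k$ is an eigenvalue of $\hat T_k$. We must check that it is
the one chosen by Wilkinson's rule. Since $t_k\le5/4$, we have
$|s_k|\le\frac23\beta_k$ in both cases.
By (\ref{eq:coef}), the product of the roots of $q_k$ is $-\beta_k^2(1+o(1))$.
The other root thus has the opposite sign and modulus at least
$(\frac32+o(1))\beta_k$. As $(T_k)_{n,n}=O(\beta_k^2)$, we conclude that
$s_k=\omega(T_k)$.

So $(T_k)_{k\ge N}$ is an infinite orbit and $(T_k)_{n,n}\to0$.
The asymptotic weights of its initial point $T_N$ are proportional to
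$\kappa_j\lambda_j^{-2N}$. The factor $\lambda_j^{-2N}$ is constant on shells,
so the depth is $d$. This proves (b).

\smallskip
\textit{The embedding.}
The coordinates of $\Gamma_\vs(p)$ are
\begin{equation}
\label{eq:Gamma}
u_j=2\log\beta+\log\kappa_j-2N\log|\lambda_j|+\log G_N(\lambda_j).
\end{equation}
The first three terms define an affine map on $\RR\times\cA$.
Its linear part does not depend on $N$ and is injective, because
$\kappa_1^+$ is constant on $\cA$.
The last term is holomorphic and $O(e^{-N^2})$ on $\tilde\Omega_N$, so its
derivative on $\Omega_N$ is $o(1)$, again by Cauchy's estimate.
Since $\Omega_N$ is convex, $\Gamma_\vs$ is an embedding satisfying (a).

\smallskip
\textit{Completeness.}
Let $T_0$ be as in (c), with its sequences $s_k$ and $\beta_k$.
For large $N$ we have $p=(\log\beta_N,\log\kappa)\in\Omega_N$, by (\ref{eq:tau})
and (\ref{eq:bbeta}).
Set $\vs_k=\sign s_k$ and define real numbers $t_k$ by (\ref{eq:ansatz}).
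By (\ref{eq:squad}) or (\ref{eq:scub}), $t_k\to1$ and $(\vs_k)_{k\ge N}$ is
admissible for large $N$. Then $(t_k)_{k\ge N}$ is a fixed point of $\Psi_\vs$
in the ball $|t-\mathbf1|\le1/4$. By uniqueness, $T_N=\Gamma_\vs(p)$.
\qed

We call $\Gamma_\vs(\Omega_N)$ a \textit{sheet}.
Countably many balls $|\log\kappa-\log\kappa^0|<r$ cover $\cW$,
so item (c) has the following consequence.

\begin{coro}
\label{coro:cover}
The set $\cX^i_d$ is contained in the union of the sets
$F_\omega^{-N}\bigl(\bigcup_\vs\Gamma_\vs(\Omega_N)\bigr)$
over countably many pairs $(\kappa^0,N)$.
\end{coro}

\section{The size of the exceptional sets}

In the symmetric case there is a Cantor set of sheets, and we need to know how
far apart they lie. Fix $\kappa^0$, a large $N$ and a compact cube
$P\subset\Omega_N$ of full dimension $n-1-d=d$.
Constants may now depend on these choices.

\begin{lemma}
\label{lemma:apart}
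In the symmetric case there exist $c,C>0$ with the following property.
If $\vs$ and $\vs'$ first differ at the index $k$ then, for all $p,p'\in P$,
\[ |\Gamma_\vs(p)-\Gamma_{\vs'}(p)|\le C\exp(-c\,2^k),\qquad
|\Gamma_\vs(p)-\Gamma_{\vs'}(p')|\ge\exp(-C\,2^k). \]
\end{lemma}

\proof
For $p\in P$ and real $t$ with $|t-\mathbf1|\le1/4$, formula (\ref{eq:ansatz})
gives $\beta_l/2\le|s_l|\le\beta_l$. Hence
$\beta_l^2/2\le\beta_{l+1}\le\beta_l^2$ and
\begin{equation}
\label{eq:double}
\exp(-C2^l)\le\beta_l\le\exp(-c\,2^l).
\end{equation}

For the upper bound we may assume $k>N$. Let $t$ and $t'$ be the fixed points
of $\Psi_\vs$ and $\Psi_{\vs'}$ at $p$.
First replace $\vs$ by $\vs'$ while keeping $t$.
This changes no $\beta_l$, and it changes $s_l$ only for $l\ge k$.
For $l<k$, the numbers $G_l(\lambda_j)$ change by $O(\beta_k)$.
By (\ref{eq:q}), $q_l(s_l)/\beta_l^2$ then changes by
$O(\beta_k/\beta_l)=O(\beta_{k-1})$.
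For $l\ge k$ it changes by $O(\beta_l)$, by (\ref{eq:qt}).
Thus $|\Psi_\vs(t)-\Psi_{\vs'}(t)|=O(\beta_{k-1})$, and the contraction property
gives $|t-t'|=O(\beta_{k-1})$.
Now $\log G_N(\lambda_j)$ changes by $O(\beta_k)$ with the signs. It is also a
Lipschitz function of $t$ on the ball $|t-\mathbf1|\le1/4$, by Cauchy's estimate.
The upper bound follows from (\ref{eq:Gamma}) and (\ref{eq:double}).

For the lower bound, let $u^{(l)}$ and $u'^{(l)}$, $l\ge N$, be the coordinates
of the orbits starting at $\Gamma_\vs(p)$ and $\Gamma_{\vs'}(p')$.
For $l<k$ their shifts have the same sign. Since the two roots of $q_l$ have
opposite signs, both orbits use $\omega_+$ or both use $\omega_-$.
By Lemma \ref{lemma:lip}, (\ref{eq:step}) and (\ref{eq:double}),
\[ |u^{(l+1)}-u'^{(l+1)}|\le
\left(1+\frac{C}{\min(|s_l|,|s_l'|)}\right)|u^{(l)}-u'^{(l)}|
\le\exp(C'2^l)\,|u^{(l)}-u'^{(l)}| . \]
Hence $|u^{(k)}-u'^{(k)}|\le\exp(C'2^k)\,|u^{(N)}-u'^{(N)}|$.
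On the other hand, by (\ref{eq:v}),
\[ u^{(k)}_{i+1}-u^{(k)}_{i-1}=\log G_k(1)-\log G_k(-1)=-4s_k+O(\beta_k^2). \]
For large $N$ this number has sign $-\vs_k$ and modulus at least $\beta_k$.
The corresponding number for the other orbit has the opposite sign.
So $|u^{(k)}-u'^{(k)}|\ge\beta_k/2$, and (\ref{eq:double}) completes the proof.
\qed

Let $\cH^h$ be the Hausdorff measure with gauge $h(\rho)=\rho^d/\log(1/\rho)$.

\begin{prop}
\label{prop:gauge}
In the symmetric case, the set $\cY=\bigcup_\vs\Gamma_\vs(P)$ is homeomorphic to
the product of $P$ and a Cantor set, and $0<\cH^h(\cY)<\infty$.
\end{prop}

\proof
By Lemma \ref{lemma:apart} and Proposition \ref{prop:sheets}(a), the map
$(p,\vs)\mapsto\Gamma_\vs(p)$ is continuous and injective on a compact space.
This proves the first claim.

Given a small $\rho$, let $k\ge N$ be minimal with $C\exp(-c\,2^k)\le\rho$, so that
$2^k=O(\log(1/\rho))$. Then $\cY$ lies within $\rho$ of the union of $2^{k-N}$ sets
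$\Gamma_\vs(P)$, one for each choice of $\vs_N,\ldots,\vs_{k-1}$.
Each of these is covered by $O(\rho^{-d})$ balls of radius $\rho$.
Thus $\cY$ is covered by $O(1/h(\rho))$ balls of radius $2\rho$,
and $\cH^h(\cY)<\infty$.

For the other inequality, let $\nu$ be the image on $\cY$ of the product of
Lebesgue measure on $P$ and the fair coin measure on sign sequences.
Let $U$ be a closed set of small diameter $\rho>0$, and let $k$ be maximal with
$\exp(-C2^k)>\rho$. By Lemma \ref{lemma:apart}, all $\vs$ for which
$\Gamma_\vs(P)$ meets $U$ agree up to the index $k$. They lie in a cylinder of
measure $O(2^{-k})=O(1/\log(1/\rho))$.
For each of them, $\Gamma_\vs^{-1}(U)$ has diameter $O(\rho)$.
Hence $\nu(U)=O(h(\rho))$, and the mass distribution principle
(\cite{Falconer}, Chapter 4) gives $\cH^h(\cY)>0$.
\qed

{\noindent\bf Proof of Theorem \ref{theo:size}:}
The condition on the eigenvalues says exactly that the first $d$ shells around
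$\lambda_i$ are pairs. It is necessary by Proposition \ref{prop:limit} and
sufficient by Proposition \ref{prop:sheets}.

In the asymmetric case each pair $(\kappa^0,N)$ contributes a single sheet, an
analytic submanifold of dimension $n-1-d$ contained in $\cX^i_d$.
Corollary \ref{coro:cover} and repeated use of Lemma \ref{lemma:preimage}
prove (a).

In the symmetric case $\cH^h(\cX^i_d)>0$ by Proposition \ref{prop:gauge}.
Each $\Omega_N$ is a countable union of compact cubes, so
$\bigcup_\vs\Gamma_\vs(\Omega_N)$ has $\sigma$-finite measure.
Lipschitz maps preserve this property, since $h(C\rho)=O(h(\rho))$.
Corollary \ref{coro:cover} and Lemma \ref{lemma:preimage} now prove (b).
The value of the dimension follows in both cases.
\qed

{\noindent\bf Proof of Theorem \ref{theo:conj}:}
By Theorem \ref{theo:rates}, $\cN_\Lambda$ is the union of the sets $\cX^i_d$
with $d\ge1$, and $\cX_\Lambda$ is the union of those with $2d+1=n$.
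Theorem \ref{theo:size} gives all the assertions except the one about the
closure of $\cN_\Lambda$.

Let $\cZ\subset\JLa$ be the closed set on which $2(T)_{n,n}=\trace\hat T$ or
$\hat T$ has an eigenvalue in common with $T$. Off $\cZ$, the map $F_\omega$ is
defined and continuous. By (\ref{eq:heine}), $\cZ$ is the union of the zero
sets of finitely many homogeneous polynomials in the weights,
and none of these is identically zero.
For the first condition, let $w_1\to1$: then $2(T)_{n,n}\to2\lambda_1$ while
$\trace\hat T\ge\lambda_1+\lambda_2$.
For the second, the polynomial $\Delta_2\det(\lambda_mI-\hat T)$ contains the
monomial $w_jw_l$ whenever $j,l,m$ are distinct.
Thus $\cZ$ has dimension at most $n-2$. By Lemma \ref{lemma:preimage}, so does
$\cZ^\ast=\bigcup_{k\ge0}F_\omega^{-k}(\cZ)$.
It suffices to show that each $T_0\notin\cN_\Lambda\cup\cZ^\ast$ has a
neighborhood disjoint from $\cN_\Lambda$.

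Such a $T_0$ has an infinite orbit of depth zero, with some limit
$(T_k)_{n,n}\to\lambda_i$, and each $F_\omega^k$ is continuous near $T_0$.
Fix a large $k$. By Lemma \ref{lemma:trap}, every infinite orbit $(T_l')$ with
$T_0'$ close enough to $T_0$ also has limit eigenvalue $\lambda_i$,
and $\sum_{l\ge k}|s_l'-\lambda_i|=O(b(T_k'))$ with a constant depending only
on $\Lambda$. If the first shell is a singleton, this orbit has depth zero.
If it is a pair then, by (\ref{eq:v}), its asymptotic weights satisfy
\[ \log(\kappa_1'^{\,+}/\kappa_1'^{\,-})=
u_{i+1}(T_k')-u_{i-1}(T_k')+O(b(T_k')). \]
For $T_0'=T_0$ the left side is a fixed nonzero number.
Choosing first $k$ large and then $T_0'$ close to $T_0$, it remains nonzero,
and again the depth is zero.
\qed

\section{Two counterexamples and reduced matrices}

The smallest counterexamples to the conjecture have order $4$.
Take $\Lambda=\diag(-1,0,1,2)$, for which $\JLa$ has dimension $3$.
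No unreduced matrix with this spectrum converges at a strictly quadratic rate.
The cubic estimate fails precisely on $\cX^2_1\cup\cX^3_1$, a rectifiable set of
dimension $2$. There $\mu_2/\mu_1=2$, so
\[ b_{k+1}\sim K\,b_k^3\,|\log b_k|^{\log_34}. \]

Next take $\Lambda=\diag(-2,-1,0,1,2)$, for which $\JLa$ has dimension $4$.
The same logarithmic loss occurs on the sets $\cX^2_1$, $\cX^3_1$ and $\cX^4_1$,
each of dimension $3$. Strictly quadratic orbits now exist, with
$b_{k+1}\sim b_k^2/\sqrt3$. They fill $\cX^3_2$, a set of dimension $2$.

Admitting reduced initial conditions does not rescue the conjecture.
Suppose that the lowest unreduced block of $T\in\ILa$ has order $m<n$.
The $QR$ factorization respects blocks, so this block undergoes its own
Wilkinson iteration. For $m\le2$ the entry $b$ vanishes after at most one step.
For $m\ge3$ our theorems apply to the block. For each of the finitely many ways
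of dividing the spectrum, the upper part of $T$ ranges over a manifold of
dimension $n-m-1$. By Theorem \ref{theo:conj}(b), the strictly quadratic initial
conditions of this kind form a set of dimension at most
\[ (n-m-1)+\frac{m-1}{2}\le n-3 . \]
Therefore, for every $n\ge4$ and every simple spectrum, strictly quadratic
convergence is confined to a subset of $\ILa$ of Hausdorff codimension
at least $2$.

\begin{thebibliography}{99}

\bibitem{Aishima}
K. Aishima,
\textit{A note on the convergence theorem of the tridiagonal QR algorithm with
Wilkinson's shift}, Japan J. Indust. Appl. Math. 32 (2015).

\bibitem{AMS}
K. Aishima, T. Matsuo and M. Sugihara,
\textit{A complete analysis of convergence rate of the tridiagonal QR algorithm
with Wilkinson's shift}, Technical Report METR 2013-26,
University of Tokyo, 2013.

\bibitem{DNT}
P. Deift, T. Nanda and C. Tomei,
\textit{Ordinary differential equations and the symmetric eigenvalue problem},
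SIAM J. Numer. Anal. 20 (1983), 1--22.

\bibitem{Falconer}
K. Falconer,
\textit{Fractal Geometry: Mathematical Foundations and Applications},
Wiley, 1990.

\bibitem{HP}
W. Hoffmann and B. N. Parlett,
\textit{A new proof of global convergence for the tridiagonal QL algorithm},
SIAM J. Numer. Anal. 15 (1978), 929--937.

\bibitem{Jiang}
E.-X. Jiang,
\textit{On the convergence of diagonal elements and asymptotic convergence
rates for the shifted tridiagonal QL algorithm}, J. Comput. Math. 3 (1985).

\bibitem{LST2}
R. S. Leite, N. C. Saldanha and C. Tomei,
\textit{The asymptotics of Wilkinson's shift: loss of cubic convergence},
Found. Comput. Math. 10 (2010), 15--36; arXiv:0807.0415.

\bibitem{LST}
R. S. Leite, N. C. Saldanha and C. Tomei,
\textit{Dynamics of the symmetric eigenvalue problem with shift strategies},
arXiv:1108.6030.

\bibitem{Moser}
J. Moser,
\textit{Finitely many mass points on the line under the influence of an
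exponential potential: an integrable system},
Lecture Notes in Physics 38, Springer, 1975, 467--497.

\bibitem{Parlett}
B. N. Parlett,
\textit{The Symmetric Eigenvalue Problem}, Prentice-Hall, 1980.

\bibitem{Szego}
G. Szeg\H{o},
\textit{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Wilkinson}
J. H. Wilkinson,
\textit{Global convergence of tridiagonal QR algorithm with origin shifts},
Linear Algebra Appl. 1 (1968), 409--420.

\end{thebibliography}

\end{document}
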